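\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Ishii's formula for Whittaker functions]
{An elementary proof of Ishii's formula for Whittaker functions on $SO_{2n+1}(\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\N{{\mathbb{N}}}
\def\W{{\mathcal{W}}}
\def\K{{\mathcal{K}}}
\def\bm{{\mathbf m}}
\def\be{{\mathbf e}}
\def\tW{\widetilde{W}}
\def\tM{\widetilde{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Ishii expressed the class one Whittaker function on $SO_{2n+1}(\R)$ as a recursive
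integral, by expanding that integral in fundamental Whittaker functions.
We give a short proof of both the expansion and the identification with Jacquet's
integral. It rests on one second order differential equation, Hankel's contour integral
and the maximum principle. It needs no explicit formula for the fundamental Whittaker
functions and no hypergeometric summation, and it does not use Hashizume's expansion theorem.
\end{abstract}
\maketitle

\section*{Introduction}

The $K$-Bessel function can be described by a Fourier integral, by a Laplace integral,
or by two power series. The last two descriptions are
$$
 \int_0^\infty e^{-zt-1/t}(zt^2)^{\nu}\frac{dt}{t}
 =\Gamma(-2\nu)\sum_{m=0}^\infty\frac{z^{m+\nu}}{m!\,(1+2\nu)_m}
 +\Gamma(2\nu)\sum_{m=0}^\infty\frac{z^{m-\nu}}{m!\,(1-2\nu)_m}.
$$
In higher rank the Fourier integral becomes Jacquet's class one Whittaker function
$W_\nu$ \cite{Ja}, and the power series become Hashizume's fundamental Whittaker
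functions $y^\rho\tM_\nu$ \cite{Ha}. For $SO_{2n+1}(\R)$, Ishii \cite[Theorem 3.1]{Is}
defined an integral $\tW^n_\nu$ of Laplace type by recursion on $n$ and proved that
$$
 \tW^n_\nu=\sum_{w\in\W_n}\Gamma_n(w\nu)\,\tM^n_{w\nu},
 \qquad W^n_\nu=y^\rho\,\tW^n_\nu .
$$
Here $\W_n$ is the Weyl group and $\Gamma_n$ is a product of gamma functions.
Our purpose is to give a simpler proof of these two formulas.

Ishii begins by finding the coefficients of $\tM^n_\nu$ explicitly. He then integrates the
expansion of $\tW^{n-1}$ term by term, in two stages. Each stage produces too many power
series, and most of the work lies in removing the unwanted ones. He derives a recurrence
relation for every series, evaluates its initial value by Gauss' formula, and cancels the
series in pairs. The second formula then follows from Hashizume's expansion of
$W_\nu$ \cite[Theorem 7.8]{Ha}.

Other routes are known. Extending Givental's formula for $GL_n$ \cite{Gi}, \cite{GKLO},
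Gerasimov, Lebedev and Oblezin \cite{GLO1}, \cite{GLO2} found the same integral as an
eigenfunction of the quantum Toda lattice (see \cite[Appendix B.2]{Bi} for the comparison).
Baudoin and O'Connell \cite{BO} characterized $W_\nu$ among such eigenfunctions by a
martingale argument. This allows one to identify integrals of Givental type with
$W_\nu$; see \cite{OC} for $GL_n$, and \cite{Ch} for all types by way of geometric
crystals. That is the shortest earlier route we know, but it takes the first formula entirely from
Hashizume's theorem. The latter depends on a basis of solutions for the full system of
invariant differential equations and on Jacquet's functional equations. Recently Belousov,
Derkachov and Khoroshkin \cite{BDK} expanded the corresponding integral for the $BC$ Toda
chain, of which type $B$ is a limit. They use Baxter operators, the completeness of
$GL_n$ Whittaker functions and a Mellin--Barnes integral.

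Our main observation is that the unwanted series never have to be computed. The
integral $\tW^n_\nu$ satisfies the quadratic Toda equation, and hence so does each series
in its expansion. The exponent of such a series is $B\nu$ with an integer matrix $B$. For
generic $\nu$ the indicial equation says that the series is zero unless $B$ is orthogonal,
and \emph{the orthogonal integer matrices are exactly the elements of $\W_n$}. When $B\in\W_n$
the same equation determines the series from its constant term. So it is enough to know
that an expansion exists and to read off its constant terms. We obtain both from Hankel's
contour integral when the kernels are strongly damped, and we remove the damping by
analytic continuation.

Section 1 fixes the notation. Section 2 verifies the Toda equation, by a kernel
identity that is due to \cite{Gi}, \cite{GKLO}, \cite{GLO1}, \cite{GLO2}. Section 3 proves
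the first formula. The factorization into two integrals and the indexing of series by
subsets come from \cite{Is}. Hankel contours are a standard way to turn Laplace integrals
into series (see for example \cite{MH}), and the continuation is a classical argument
of Hartogs. We have not seen them combined with the indicial equation in this way.
Section 4 proves the second formula by the method of \cite{BO} and \cite{OC}, with the
maximum principle in place of Brownian motion. Hashizume's expansion for
$SO_{2n+1}(\R)$ thus comes out as a consequence. A reader who prefers to assume it, as
\cite{Is} does, may omit either the proof in Section 3 or Section 4.

\section{Preliminaries}

We keep the normalizations of \cite{Is}. For $x,x'\in\C^m$ we write
$\ip{x}{x'}=\sum x_ix_i'$, $\Sigma x=\sum x_i$, $|x|=\sum|x_i|$ and
$$
 z(x)=(z_1,\dotsc,z_m)=(e^{x_1-x_2},\dotsc,e^{x_{m-1}-x_m},e^{x_m}).
$$
The standard basis vectors are denoted by $\be_i$, and $\N=\{0,1,2,\dotsc\}$.

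\subsection{Group structures}
Realize $G=SO_{2n+1}(\R)$ by the symmetric matrix with ones on the anti-diagonal and zeros
elsewhere. In the Iwasawa decomposition $G=NAK$ we take $N$ upper triangular unipotent and
$K=G\cap O(2n+1)$, and $a(g)$ denotes the $A$-component of $g$. An element
$y=\mathrm{diag}(d_1,\dotsc,d_n,1,d_n^{-1},\dotsc,d_1^{-1})$ of $A$ has coordinates
$y_i=d_i/d_{i+1}$, where $d_{n+1}=1$. For $\nu\in\C^n$ put
$$
 y^\nu=\prod_{i=1}^n y_i^{2(\nu_1+\dotsb+\nu_i)},\qquad
 \pi^\nu=\prod_{i=1}^n \pi^{2(\nu_1+\dotsb+\nu_i)},\qquad
 y^\rho=\prod_{i=1}^n d_i^{\,n-i+1/2}.
$$
We identify $y\in A$ with $x\in\R^n$ through $(\pi y_i)^2=z_i(x)$, so that
$\pi^\nu y^\nu=e^{\ip{\nu}{x}}$. The simple roots are $\alpha_i=\be_i-\be_{i+1}$ $(i<n)$ and
$\alpha_n=\be_n$. The Weyl group $\W_n$ consists of the signed permutation matrices, that is,
of the orthogonal matrices with integer entries. We set
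$$
 \Gamma_n(\nu)=\prod_{1\le i<j\le n}\Gamma(-\nu_i-\nu_j)\Gamma(-\nu_i+\nu_j)
 \prod_{i=1}^n\Gamma(-2\nu_i).
$$
With $\Delta$ the Laplacian in $x$, the \emph{Toda equation} is
\begin{equation}\label{toda}
 H_nf=\ip{\nu}{\nu}f,\qquad H_n=\Delta-2(z_1+\dotsb+z_{n-1})-z_n .
\end{equation}

\subsection{Fundamental Whittaker functions}
For $\bm\in\N^n$ let $\alpha_\bm=\sum m_i\alpha_i$ and
$q_n(\bm,\nu)=\frac12\ip{\alpha_\bm}{\alpha_\bm}+\ip{\nu}{\alpha_\bm}$.
We call $\nu$ \emph{regular} if $q_n(\bm,w\nu)\ne0$ for all $\bm\neq0$ and $w\in\W_n$, and
none of the numbers $2\nu_i$, $\nu_i\pm\nu_j$ $(i<j)$ is an integer. This includes all the
regular elements of \cite{Is}. We call $\nu$ \emph{generic} if $\nu_1,\dotsc,\nu_n$ are
algebraically independent over $\Q$. Generic elements are regular, and they are dense in $\C^n$.

\begin{defn}
For regular $\nu$ define $c_\bm(\nu)$ by $c_0=1$, $c_\bm=0$ for $\bm\notin\N^n$, and
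\begin{equation}\label{rec}
 q_n(\bm,\nu)\,c_\bm=\sum_{i=1}^{n-1}c_{\bm-\be_i}+\frac12c_{\bm-\be_n}.
\end{equation}
Put $g_\nu(z)=\sum_\bm c_\bm(\nu)z^\bm$ and $\tM^n_\nu(x)=e^{\ip{\nu}{x}}g_\nu(z(x))$.
\end{defn}

The quadratic part of $q_n$ is positive definite. So $|q_n(\bm,\nu)|\ge\delta|\bm|^2$ for some
$\delta>0$, locally uniformly in regular $\nu$, and \eqref{rec} gives
$|c_\bm|\le(n/\delta)^{|\bm|}/(|\bm|!)^2$. Hence $g_\nu$ is entire in $z$ and continuous in
$\nu$. Since $\sum_k r^k/k!^2\le e^{2\sqrt r}$, we also have
\begin{equation}\label{growth}
 |g_\nu(z)|\le\exp\bigl\{C(|z_1|^{1/2}+\dotsb+|z_n|^{1/2})\bigr\}.
\end{equation}

\begin{lem}\label{indicial}
Let $\nu$ be generic, let $\xi=B\nu$ with $B\in M_n(\Z)$, and let $g$ be entire on $\C^n$.
Suppose that $f=e^{\ip{\xi}{x}}g(z(x))$ satisfies \eqref{toda}. Then $f=g(0)\tM^n_\xi$ if
$\xi\in\W_n\nu$, and $f=0$ otherwise.
\end{lem}

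\begin{proof}
If $g=\sum\gamma_\bm z^\bm$, then \eqref{toda} reads
$$
 \bigl(\ip{\xi+\alpha_\bm}{\xi+\alpha_\bm}-\ip{\nu}{\nu}\bigr)\gamma_\bm
 =2\sum_{i=1}^{n-1}\gamma_{\bm-\be_i}+\gamma_{\bm-\be_n}.
$$
For $\xi\in\W_n\nu$ this is \eqref{rec} with $\xi$ in place of $\nu$. In general, if $g\ne0$, take
$\bm$ with $\gamma_\bm\neq0$ and $|\bm|$ least. Then
$\ip{B\nu+\alpha_\bm}{B\nu+\alpha_\bm}=\ip{\nu}{\nu}$. As $\nu$ is generic, this is an identity
of polynomials in $\nu$. Its quadratic part is ${}^t\!BB=1$, so $B\in\W_n$.
\end{proof}

\subsection{Jacquet integral}\label{sec:jac}
For $u\in N$ let $\eta(u)=\exp(2\pi\sqrt{-1}\sum_{i=1}^n\eta_iu_{i,i+1})$, where
$\eta_1=\dotsb=\eta_{n-1}=1$ and $\eta_n=1/\sqrt2$. Let $w_0\in K$ represent $-1\in\W_n$, and put
$$
 J_\nu(g)=\int_N\eta^{-1}(u)\,a(w_0^{-1}ug)^{\nu+\rho}du,\qquad
 c(\nu)=\int_Na(w_0^{-1}u)^{\nu+\rho}du .
$$
We quote two standard facts, which are used only in Section 4.
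\begin{itemize}
\item[(J1)] On $\mathcal D=\{\re\nu_1>\dotsb>\re\nu_n>0\}$ both integrals converge
absolutely and are holomorphic in $\nu$, and $c(\nu)\ne0$ (\cite[Chapter IV, \S6]{He}, \cite{Ja}).
\item[(J2)] For $\nu\in\mathcal D$ the function $y^{-\rho}J_\nu(y)$ is a smooth solution of
\eqref{toda} (\cite{Ha}; see also \cite[\S4.3]{BO}).
\end{itemize}
Fact (J2) is the eigenvalue equation of the Casimir operator. Its radial part, conjugated by
$y^\rho$, is $\sum(d_i\,\partial/\partial d_i)^2-8\pi^2\sum\eta_i^2y_i^2=4H_n$ up to an additive
constant. The \emph{class one Whittaker function} is
$$
 W^n_\nu=\pi^{-\nu}\,\Gamma_n(-\nu)\,c(\nu)^{-1}J_\nu .
$$
In \cite{Is} the same function is written with the Gindikin--Karpelevich product
in place of $c(\nu)$.

\section{Differential equation for the recursive integrals}

This section rewrites Ishii's integral in the coordinates $x$ and shows that it solves
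\eqref{toda}. Let $\tilde\nu=(\nu_1,\dotsc,\nu_{n-1})$. The integral is defined by
$\tW^1_\nu(y)=2K_{2\nu_1}(2\pi y_1)$ and
\begin{equation}\label{ishii}
\begin{split}
 \tW^n_\nu(y)
 &=\int_{(\R^+)^n}\int_{(\R^+)^{n-1}}
   \prod_{i=1}^n(\pi y_i)^{2\nu_n}\exp\Bigl\{-(\pi y_i)^2\tau_i-\frac1{\tau_i}\Bigr\}\\
 &\quad\cdot\tau_1^{2\nu_n}\prod_{i=1}^{n-1}(\tau_{i+1}\sigma_i)^{\nu_n}
   \exp\Bigl\{-(\pi y_i)^2\frac{\tau_i\sigma_i}{\tau_{i+1}}-\frac1{\sigma_i}\Bigr\}\\
 &\quad\cdot\tW^{n-1}_{\tilde\nu}\Bigl(y_2\sqrt{\tfrac{\tau_2\sigma_2}{\tau_3\sigma_1}},\dotsc,
   y_{n-1}\sqrt{\tfrac{\tau_{n-1}\sigma_{n-1}}{\tau_n\sigma_{n-2}}},
   y_n\sqrt{\tfrac{\tau_n}{\sigma_{n-1}}}\Bigr)
   \prod_{i=1}^{n-1}\frac{d\sigma_i}{\sigma_i}\prod_{i=1}^n\frac{d\tau_i}{\tau_i}.
\end{split}
\end{equation}

For $x\in\R^{m+1}$ and $t\in\R^m$ put $a_i=e^{x_i-t_i}$ and $b_i=e^{t_i-x_{i+1}}$
$(1\le i\le m)$. Then
\begin{equation}\label{ab}
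 a_ib_i=z_i(x),\qquad z(t)=(b_1a_2,\dotsc,b_{m-1}a_m,\,b_mz_{m+1}(x)).
\end{equation}
For $\lambda\in\C$ and $\re\kappa>0$ define
$$
 \Lambda^\kappa_\lambda f(x)=\int_{\R^m}\K(x,t)f(t)\,dt,\qquad
 \K=\exp\Bigl\{\lambda(\Sigma x-\Sigma t)-\kappa\sum_{i=1}^m(a_i+b_i)\Bigr\},
$$
and write $\Lambda_\lambda=\Lambda^1_\lambda$. In \eqref{ishii} substitute
$\tau_i=e^{t_i-x_i}$ and $\sigma_i=e^{t_{i+1}-u_i}$, and set $x_{n+1}=0$. The terms in the
exponentials become $e^{t_i-x_{i+1}}$, $e^{x_i-t_i}$, $e^{t_i-u_i}$ and $e^{u_i-t_{i+1}}$.
The powers multiply to $e^{\nu_n(2\Sigma t-\Sigma x-\Sigma u)}$, and $\tW^{n-1}_{\tilde\nu}$
is evaluated at $u\in\R^{n-1}$. Thus
\begin{equation}\label{twostep}
 \tW^n_\nu(x)=\bigl(\Lambda_{-\nu_n}\Lambda_{\nu_n}\tW^{n-1}_{\tilde\nu}\bigr)(x,0).
\end{equation}
By the usual integral for the $K$-Bessel function, this holds for $n=1$ as well if we
put $\tW^0=1$. All our inductions start from $n=0$.

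One estimate settles convergence. Since $e^{|t_i|}\le e^{|x|}(a_i+b_i)$, the kernel $\K$ and
each of its derivatives are $O(e^{C_R|x|-R|t|})$ for every $R$. This is locally uniform in
$\lambda$ and $\kappa$. It persists for complex $x$ as long as all the numbers
$|\arg\kappa|+|\im x_i|$ stay below a constant less than $\pi/2$. So $\Lambda^\kappa_\lambda$
preserves the class of smooth functions each of whose derivatives has at most exponential growth.
On this class we may differentiate under the integral sign and integrate by parts.
In particular $\tW^n_\nu$ lies in this class, and it is entire in $\nu$.

\begin{prop}\label{eigen}
For every $\nu\in\C^n$ the function $\tW^n_\nu$ satisfies \eqref{toda}.
\end{prop}

\begin{proof}
Let $\kappa=1$ and $a_{m+1}=b_0=0$. Differentiation gives
\begin{align*}
 \partial_{x_i}\K&=(\lambda-a_i+b_{i-1})\K,&
 \partial_{x_i}^2\K&=\{(\lambda-a_i+b_{i-1})^2-a_i-b_{i-1}\}\K,\\
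 \partial_{t_i}\K&=-(\lambda-a_i+b_i)\K,&
 \partial_{t_i}^2\K&=\{(\lambda-a_i+b_i)^2-a_i-b_i\}\K .
\end{align*}
Therefore $(\Delta_x-\Delta_t)\K=(\lambda^2+2\sum_{i\le m}a_ib_i-2\sum_{i<m}b_ia_{i+1})\K$.
In terms of the operator $L_m=\Delta-2(z_1+\dotsb+z_{m-1})$ on $\R^m$, this and \eqref{ab} say that
\begin{equation}\label{intertwine}
 L_{m+1}\Lambda_\lambda=\Lambda_\lambda(L_m+\lambda^2).
\end{equation}
Moreover $e^{x_{m+1}}(\partial_{x_{m+1}}-\lambda)\K$ equals $e^{t_m}\K$ if $m\ge1$, and $0$ if
$m=0$. Take $m=n-1$ and $\lambda=\nu_n$. By the induction hypothesis (with $H_0=L_0=0$), the
function $V=\Lambda_{\nu_n}\tW^{n-1}_{\tilde\nu}$ of $t\in\R^n$ satisfies
$$
 L_nV=\ip{\nu}{\nu}V+e^{t_n}(\partial_{t_n}-\nu_n)V .
$$
Now use \eqref{intertwine} with $m=n$ and $\lambda=-\nu_n$. At $x_{n+1}=0$ we have
$b_n=e^{t_n}$ and $H_n=L_{n+1}-\partial_{x_{n+1}}^2+a_nb_n$. Hence
\begin{align*}
 (H_n-\ip{\nu}{\nu})\tW^n_\nu
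 &=\int_{\R^n}\K\,\bigl\{b_n(\partial_{t_n}+\lambda)+\lambda^2-(\lambda+b_n)^2+b_n+a_nb_n\bigr\}V\,dt\\
 &=\int_{\R^n}\partial_{t_n}(b_n\K V)\,dt=0.\qedhere
\end{align*}
\end{proof}

\section{Expansion formula for the recursive integrals}

We can now state Ishii's theorem.

\begin{thm}[{\cite[Theorem 3.1]{Is}}]\label{main}
Let $\tW^n_\nu$ be defined by \eqref{ishii}.
\begin{itemize}
\item[{\rm(i)}] For regular $\nu$ we have
\begin{equation}\label{exp}
 \tW^n_\nu=\sum_{w\in\W_n}\Gamma_n(w\nu)\,\tM^n_{w\nu}.
\end{equation}
\item[{\rm(ii)}] We have $W^n_\nu(y)=y^\rho\,\tW^n_\nu(y)$ for $\nu\in\mathcal D$, and
so, by analytic continuation, for all $\nu\in\C^n$.
\end{itemize}
\end{thm}

Part (i) is proved here and part (ii) in Section 4. Both sides of \eqref{exp} are continuous
in regular $\nu$, so we fix a generic $\nu$. We assume \eqref{exp} for $\tW^{n-1}_{\tilde\nu}$,
the case $n=0$ being trivial. For $\kappa=(\kappa_1,\kappa_2)$ with $\re\kappa_j>0$ put
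$$
 F(\kappa;x)=\bigl(\Lambda^{\kappa_2}_{-\nu_n}\Lambda^{\kappa_1}_{\nu_n}
 \tW^{n-1}_{\tilde\nu}\bigr)(x,0),\qquad\text{so that}\quad F(1,1;x)=\tW^n_\nu(x).
$$
When $\kappa$ is large, the decay of the kernels beats the growth \eqref{growth} of the individual
terms of $\tW^{n-1}_{\tilde\nu}$. We first expand $F$ for such $\kappa$, and then return to
$\kappa=(1,1)$.

\subsection{The first step --expansion for large $\kappa$--}
Let $\phi(v)=\sum_{k\in\Z}\phi_kv^k$ be holomorphic on $\C^\times$ and decay exponentially as
$v\to+\infty$. For $s\notin\Z$ its normalized Hankel integral is
$$
 \oint\phi(v)v^s\frac{dv}v
 =\int_r^\infty\phi(v)v^s\frac{dv}v
 +\frac1{e^{2\pi\sqrt{-1}s}-1}\int_{|v|=r}\phi(v)v^s\frac{dv}v,
$$
where $\arg v$ runs from $0$ to $2\pi$ on the circle. The last term equals
$\sum_k\phi_kr^{k+s}/(k+s)$, so the value does not depend on the radius $r$. For
$\phi=e^{-\kappa v}$ it is $\kappa^{-s}\Gamma(s)$, by Hankel's formula. If $\phi$ also decays
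like $e^{-\varepsilon/v}$ as $v\to+0$, then for $z>0$
\begin{equation}\label{split}
 \int_0^\infty\phi(a)a^{-s}\frac{da}a
 =\oint\phi(a)a^{-s}\frac{da}a+z^{-s}\oint\phi(z/b)\,b^{s}\frac{db}b .
\end{equation}
Indeed, with the radii $r$ and $z/r$ the two half-lines give the integrals over $a>r$ and
$a<r$, and the two circles give $\pm\sum_k\phi_kr^{k-s}/(k-s)$, which cancel.

Given $\lambda\in\C$, $\mu\in\C^m$ and $P\subset\{1,\dotsc,m\}$, put $s_i=\mu_i-\lambda$ and
$$
 \mu^P=(\lambda,\dotsc,\lambda)+\sum_{i\in P}s_i\be_i+\sum_{i\notin P}s_i\be_{i+1}\in\C^{m+1}.
$$
Call $P$ \emph{initial} if $P=\{1,\dotsc,p-1\}$ with $1\le p\le m+1$. In that case $\mu^P$ is
obtained from $\mu$ by inserting $\lambda$ in position $p$. If $P$ is not initial, there is
$j\ge2$ with $j-1\notin P$ and $j\in P$. Then $\mu^P_j=\mu_{j-1}+\mu_j-\lambda$, and
$\mu_{j-1},\mu_j$ occur in no other entry of $\mu^P$.

\begin{lem}\label{hankel}
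Let $f(t)=e^{\ip{\mu}{t}}g(z(t))$, where $g$ is entire on $\C^m$ and no $s_i$ is an integer.
Let $Z$ be $\C$ or $\{1\}$. Suppose that
$h(a,b,\zeta)=g(b_1a_2,\dotsc,b_{m-1}a_m,b_m\zeta)$ satisfies
\begin{equation}\label{type}
 |h(a,b,\zeta)|\le Ce^{C(|a|+|b|+|\zeta|)}\qquad(a,b\in\C^m,\ \zeta\in Z).
\end{equation}
Then for $\re\kappa>C+1$ and for $x\in\R^{m+1}$ with $e^{x_{m+1}}\in Z$,
$$
 \Lambda^\kappa_\lambda f(x)=\sum_{P\subset\{1,\dotsc,m\}}e^{\ip{\mu^P}{x}}g^P(\kappa;z(x)).
$$
Here $g^P$ is holomorphic in $\kappa$ and $z\in\C^m\times Z$, and locally uniformly in $\kappa$
\begin{equation}\label{growthP}
 |g^P(\kappa;z)|\le C'\exp\bigl\{C'(|z_1|^{1/2}+\dotsb+|z_m|^{1/2}+|z_{m+1}|)\bigr\}.
\end{equation}
For $P=\{1,\dotsc,p-1\}$ we have
\begin{equation}\label{const}
 g^P(\kappa;0,\dotsc,0,\zeta)
 =g(0)\prod_{i<p}\kappa^{s_i}\Gamma(-s_i)\prod_{i\ge p}\kappa^{-s_i}\Gamma(s_i),
\end{equation}
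provided that $\zeta=0$, or $p=m+1$, or $g(0,\dotsc,0,\,\cdot\,)$ is constant.
\end{lem}

\begin{proof}
Use \eqref{ab} and $e^{s_it_i}=e^{s_ix_i}a_i^{-s_i}=e^{s_ix_{i+1}}b_i^{s_i}$, and apply
\eqref{split} to each variable in turn. This gives the stated sum with
\begin{equation}\label{gP}
 g^P(\kappa;z)=\oint\!\dotsi\!\oint e^{-\kappa\sum(a_i+b_i)}\,h(a,b,z_{m+1})
 \prod_{i\in P}a_i^{-s_i}\frac{da_i}{a_i}\prod_{i\notin P}b_i^{s_i}\frac{db_i}{b_i}.
\end{equation}
In each pair $(a_i,b_i)$ one member is the variable of integration, say $v_i$, and the other
is $z_i/v_i$.

To justify this, consider $|e^{-\kappa(a_i+b_i)}|e^{C(|a_i|+|b_i|)}$. On the original path it is
at most $e^{-a_i-b_i}$. On a Hankel contour of radius $r_i\ge1+|z_i|^{1/2}$ we have
$|z_i/v_i|\le r_i$, so it is at most $\exp\{-|v_i|+2(|\kappa|+C+1)r_i\}$, for any complex $z_i$.
By \eqref{type}, Fubini's theorem therefore applies at each stage, and $g^P$ is holomorphic.
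The choice $r_i=1+|z_i|^{1/2}$ gives \eqref{growthP}.

Finally let $P=\{1,\dotsc,p-1\}$ and $z_1=\dotsb=z_m=0$. Then $b_i=0$ for $i<p$ and $a_i=0$
for $i\ge p$, so every product $b_ia_{i+1}$ vanishes. Under each of the three provisos $h$ is
the constant $g(0)$, and \eqref{const} follows from Hankel's formula.
\end{proof}

\begin{prop}\label{large}
There are a point $k\in(1,\infty)^2$, a neighborhood $U\subset\C^2$ of $k$, a finite set $E$ with
$\W_n\nu\subset E\subset M_n(\Z)\nu$, and holomorphic functions $G_\xi$ on $U\times\C^n$
such that
\begin{equation}\label{Fexp}
 F(\kappa;x)=\sum_{\xi\in E}e^{\ip{\xi}{x}}G_\xi(\kappa;z(x))\qquad(\kappa\in U,\ x\in\R^n).
\end{equation}
For $\xi\in\W_n\nu$, the constant term $G_\xi(\kappa;0)$ is $\Gamma_n(\xi)$ times a product of
powers of $\kappa_1$ and $\kappa_2$.
\end{prop}

\begin{proof}
By assumption $\tW^{n-1}_{\tilde\nu}$ is the sum of $\Gamma_{n-1}(\mu)\tM^{n-1}_\mu$ over
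$\mu\in\W_{n-1}\tilde\nu$. Apply Lemma \ref{hankel} to $\tM^{n-1}_\mu$ with $m=n-1$,
$\lambda=\nu_n$ and $Z=\C$. Condition \eqref{type} follows from \eqref{growth} and
$2|vv'|^{1/2}\le|v|+|v'|$. For $\kappa_1$ near a large $k_1$ we obtain terms
$e^{\ip{\mu^P}{t}}g_\mu^P(\kappa_1;z(t))$.

Apply the lemma again to each of these, with $m=n$, $\lambda=-\nu_n$ and $Z=\{1\}$. Now
\eqref{type} follows from \eqref{growthP}. Each $s_j=\mu^P_j+\nu_n$ has the form $2\nu_n$,
$\mu_i+\nu_n$ or $\mu_{j-1}+\mu_j$, so it is not an integer. For $\kappa_2$ near a large $k_2$
we obtain one term for each triple $(\mu,P,Q)$ with $Q\subset\{1,\dotsc,n\}$. By \eqref{gP} it
is holomorphic in $\kappa_1$ as well. Since $x_{n+1}=0$, its exponent $\xi\in M_n(\Z)\nu$ is
$(\mu^P)^Q$ with the last entry deleted. Collecting equal exponents gives \eqref{Fexp}.

Suppose that $\xi\in\W_n\nu$. Then $P$ is initial, for otherwise the entries of $\xi$ would be
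integer combinations of only $n-1$ numbers. Also $Q$ is initial, for otherwise $\xi$ would have an
entry $\mu_i+\mu_{i+1}+\nu_n$ or $\mu_i+2\nu_n$. So $\xi$ arises from $\mu$ by inserting $\nu_n$
in a position $p$, then inserting $-\nu_n$ in a position $q$, and then deleting the last entry.
The deleted entry must be $\pm\nu_n$, which leaves two cases:
\begin{itemize}
\item[$(+)$] $q=n+1$, and $\xi$ is $\mu$ with $\nu_n$ inserted in position $l=p$;
\item[$(-)$] $p=n$, $q\le n$, and $\xi$ is $\mu$ with $-\nu_n$ inserted in position $l=q$.
\end{itemize}
Every element of $\W_n\nu$ occurs exactly once.

Formula \eqref{const} applies to the first operator with $\zeta=0$. It applies to the second
in case $(+)$ because $q=n+1$. It does so in case $(-)$ because $p=n$, so that
$g^P_\mu(\kappa_1;0,\dotsc,0,\,\cdot\,)$ is constant by \eqref{const} itself. Apart from powers of
$\kappa_1$ and $\kappa_2$, the constant term in case $(\pm)$ is therefore
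$$
 \Gamma_{n-1}(\mu)\,\Gamma(\mp2\nu_n)\prod_{i=1}^{n-1}\Gamma(-\mu_i\mp\nu_n)
 \prod_{i=1}^{l-1}\Gamma(-\mu_i\pm\nu_n)\prod_{i=l}^{n-1}\Gamma(\mu_i\mp\nu_n),
$$
which is $\Gamma_n(\xi)$.
\end{proof}

\subsection{The second step --continuation to $\kappa=(1,1)$--}
Put $\theta_j=(\kappa_j-k_j)/(k_j-\frac12)$ and let $D$ be the bidisc
$|\theta_1|,|\theta_2|<1$. It contains $\kappa=(1,1)$, and its closure lies in
$\{\re\kappa_1,\re\kappa_2>0\}$. We may assume $U\subset D$. By the estimate in Section 2, $F$ is
holomorphic on $D\times\{\max|\im x_i|<2\delta\}$ for some $\delta>0$. By \eqref{Fexp} it also
extends holomorphically to $U\times\C^n$.

It follows that $F$ extends holomorphically to $D\times\C^n$. Indeed, let
$\sum F_{\mathbf j,\mathbf l}\theta^{\mathbf j}x^{\mathbf l}$ be its Taylor series. Cauchy's
inequalities on the two domains give
$$
 |F_{\mathbf j,\mathbf l}|\le C_r\,r^{-|\mathbf j|}\delta^{-|\mathbf l|}\quad(0<r<1),\qquad
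 |F_{\mathbf j,\mathbf l}|\le C_R\,\varepsilon^{-|\mathbf j|}R^{-|\mathbf l|}\quad(R>0),
$$
with $\varepsilon>0$ depending only on $U$. The geometric mean of these bounds with weights
$1-\beta$ and $\beta$ shows that the series converges for $|\theta_j|<r^{1-\beta}\varepsilon^\beta$ and
$|x_i|<\delta^{1-\beta}R^\beta$. Now let $R\to\infty$, then $\beta\to0$, and then $r\to1$.

Next we separate the terms of \eqref{Fexp}. As $\nu$ is generic, distinct elements of $E$ are
incongruent modulo $\Z^n$. So the characters
$\mathbf l\mapsto e^{2\pi\sqrt{-1}\ip{\xi}{\mathbf l}}$ of $\Z^n$ are distinct, and hence linearly
independent. For each $\xi\in E$ there is thus a finite sum with constant coefficients,
\begin{equation}\label{translates}
 F_\xi(\kappa;x)=\sum_{\mathbf l\in\Z^n}\gamma_{\xi,\mathbf l}\,
 F(\kappa;x+2\pi\sqrt{-1}\,\mathbf l),
\end{equation}
which equals the term $e^{\ip{\xi}{x}}G_\xi(\kappa;z(x))$ when $\kappa\in U$.

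The function $e^{-\ip{\xi}{x}}F_\xi$ is holomorphic on $D\times\C^n$. It is periodic under
$2\pi\sqrt{-1}\,\Z^n$ for $\kappa\in U$, hence for $\kappa\in D$. So it is a holomorphic function of
$(\kappa,z)\in D\times(\C^\times)^n$. Its Laurent coefficients in $z$ are holomorphic on $D$, and
those with a negative index vanish on $U$, hence on $D$. Thus $G_\xi$ extends to $D\times\C^n$, and
both assertions of Proposition \ref{large} hold for all $\kappa\in D$. At $\kappa=(1,1)$ they become
$$
 \tW^n_\nu(x)=\sum_{\xi\in E}e^{\ip{\xi}{x}}G_\xi(1,1;z(x)),\qquad
 G_\xi(1,1;0)=\Gamma_n(\xi)\quad(\xi\in\W_n\nu).
$$

By Proposition \ref{eigen} the entire function $F(1,1;x)$ satisfies \eqref{toda}. The
operator $H_n$ commutes with translation by $2\pi\sqrt{-1}\,\Z^n$, so by \eqref{translates} every
term of the last sum satisfies \eqref{toda} too. By Lemma \ref{indicial} this term is
$\Gamma_n(\xi)\tM^n_\xi$ if $\xi\in\W_n\nu$, and zero otherwise. This proves
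Theorem \ref{main} (i). \qed

\section{Comparison with the Jacquet integral}

It remains to prove Theorem \ref{main} (ii). Since $-1\in\W_n$, part (i) and continuity
give $\tW^n_{-\nu}=\tW^n_\nu$ for all $\nu$. So the following statement suffices. Its proof does
not use Section 3.

\begin{prop}\label{jacquet}
For $\nu\in\mathcal D$ we have $W^n_\nu(y)=y^\rho\,\tW^n_{-\nu}(y)$.
\end{prop}

\begin{proof}
Both sides are holomorphic on $\mathcal D$, so we may take $\nu$ real. Put $\mu=-\nu$; then
$\mu_1<\dotsb<\mu_n<0$. Let us say that $f$ has \emph{leading term} $\gamma e^{\ip{\mu}{x}}$ if
$e^{-\ip{\mu}{x}}f(x)$ is bounded and tends to $\gamma$ as $z(x)\to0$. By (J2) and
Proposition \ref{eigen}, both $y^{-\rho}W^n_\nu$ and $\tW^n_\mu$ satisfy \eqref{toda}. We show
that both have leading term $\Gamma_n(\mu)e^{\ip{\mu}{x}}$, and that this forces them to be equal.

For the first function, the substitution $u\to yuy^{-1}$ gives
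$$
 y^{-\rho}W^n_\nu(y)=\frac{\Gamma_n(\mu)e^{\ip{\mu}{x}}}{c(\nu)}
 \int_N\eta^{-1}(yuy^{-1})\,a(w_0^{-1}u)^{\nu+\rho}du .
$$
The character has modulus $1$ and tends to $1$ as all $y_i\to0$. The claim follows from (J1)
by dominated convergence.

For the second, suppose that $f(t)=e^{\ip{\xi}{t}}g(z(t))$ has leading term
$\gamma e^{\ip{\xi}{t}}$ on $\R^m$, and that $\lambda>\xi_i$ for all $i$. With $b_i=z_i/a_i$,
\eqref{ab} gives
$$
 \frac{\Lambda_\lambda f(x)}{e^{\ip{(\xi,\lambda)}{x}}}
 =\int_{(\R^+)^m}g(b_1a_2,\dotsc,b_{m-1}a_m,b_mz_{m+1})
 \prod_{i=1}^me^{-a_i-b_i}a_i^{\lambda-\xi_i}\frac{da_i}{a_i}.
$$
This is bounded. By dominated convergence it tends to $\gamma\prod\Gamma(\lambda-\xi_i)$ when
$z_1,\dotsc,z_m\to0$ and $z_{m+1}$ stays bounded. In \eqref{twostep} we use this first with
$\lambda=\mu_n$ and then with $\lambda=-\mu_n$. By induction $\tW^n_\mu$ has a leading term
with exponent $\mu$ and coefficient
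$$
 \Gamma_{n-1}(\tilde\mu)\prod_{i=1}^{n-1}\Gamma(\mu_n-\mu_i)\prod_{i=1}^n\Gamma(-\mu_n-\mu_i)
 =\Gamma_n(\mu).
$$

Consequently $\phi=e^{-\ip{\mu}{x}}(y^{-\rho}W^n_\nu-\tW^n_\mu)$ is bounded, tends to $0$ as
$z(x)\to0$, and satisfies
$$
 \Delta\phi+2\ip{\mu}{\nabla\phi}=(2z_1+\dotsb+2z_{n-1}+z_n)\,\phi .
$$
The vanishing of such a function is the uniqueness statement of \cite[\S2.1]{BO}. We prove it
by the perturbed maximum principle (cf.\ \cite{Om}). Suppose $\phi\ne0$. After passing to one
of $\pm\re\phi$, $\pm\im\phi$, we may assume that $\phi$ is real and $S=\sup\phi>0$.
For $\varepsilon>0$ let $x_\varepsilon$ be a maximum point of
$\phi(x)-\varepsilon\sqrt{1+\ip{x}{x}}$. Then $\phi(x_\varepsilon)\to S$ as $\varepsilon\to0$. At
$x_\varepsilon$ we have $|\partial_{x_i}\phi|\le\varepsilon$ and $\partial_{x_i}^2\phi\le\varepsilon$,
and therefore
$$
 (2z_1+\dotsb+2z_{n-1}+z_n)\,\phi\le(n+2|\mu|)\,\varepsilon .
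$$
Hence $z(x_\varepsilon)\to0$, so that $\phi(x_\varepsilon)\to0$. This contradicts $S>0$.
The proposition, and with it Theorem \ref{main}, is proved.
\end{proof}

\end{document}
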